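\documentclass{article}

\usepackage{amsmath,amssymb,mathrsfs}

\title{On the construction of free monoids\\ and colimits of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\K}{\mathscr K}
\newcommand{\M}{\mathscr M}
\newcommand{\PP}{\mathscr P}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\N}{\mathbf N}
\newcommand{\T}{\mathbf T}
\newcommand{\DD}{\mathbf{\Delta}}
\newcommand{\DDm}{\mathbf{\Delta}_{\mathrm{mon}}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Pt}{\operatorname{Pt}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Act}{\operatorname{Act}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

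\begin{document}

\maketitle

\begin{abstract}
Let $(\C,\ot,I)$ be a monoidal $\infty$-category with countable colimits,
whose tensor product preserves geometric realizations and colimits of
countable chains in each variable. We show that free monoids and colimits of
monoids in $\C$ are each given by one explicit sifted colimit, indexed by
necklaces. For ordinary categories we determine the modules over these
monoids, and characterize when all free monoids are algebraically free. They
need not be, as Lack conjectured.
\end{abstract}

\section{Background}

Rings, categories with given objects, monads, operads and properads are all
monoids in suitable monoidal categories, and one presents them by taking
colimits of free monoids. When the tensor product distributes over coproducts,
the free monoid on $V$ is the sum of the tensor powers of $V$. But composition
of functors, or of symmetric sequences, distributes on one side only. The
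product which defines properads distributes on neither side, nor does the
cartesian product of groups. In such examples one can usually count only on
the preservation of sifted colimits. Free monoids and colimits of monoids then
tend to exist for general reasons, and the problem is to say what they are.

Dubuc \cite{Dubuc} gave a formula for the free monoid which is valid when
tensoring preserves one particular colimit, recalled in the next section.
Kelly \cite{Kelly} constructed free monoids by transfinite iteration, assuming
cocontinuity on one side; for iterative constructions under other hypotheses
see \cite{FH}. In order to obtain free properads, Vallette \cite{Vallette}
found a construction in abelian categories which needs cocontinuity on neither
side. Lack \cite{Lack} extended it to monoidal categories with finite limits
and countable colimits whose tensor product preserves reflexive coequalizers
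and colimits of countable chains. He also conjectured that the resulting
monoids need not be algebraically free.

The constructions of Vallette and Lack proceed by quotients, and do not carry
over to $\infty$-categories as they stand. The formulas known there are of two
kinds. The first comes from operadic Kan extension \cite{HA,NS}. In the recent
account of Blans and Linskens \cite{BL} it computes free algebras and colimits
of algebras, provided that tensoring preserves colimits indexed by a certain
monoidal envelope; for free monoids on pointed objects this is the hypothesis
of Dubuc. The second uses the necklaces of Baues \cite{Baues} and of Dugger and
Spivak \cite{DS}. Barkan and Steinebrunner \cite{BS} express the Segal object
generated by a simplicial object as a colimit over necklaces, in any
presentable $\infty$-category whose sifted colimits are stable under base
change, and Yuan \cite{Yuan} has a related formula for monoids in spaces. These
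results concern products and pullbacks, although a necklace formula for the
composition product is anticipated, without proof, in \cite{BS}.

Here we solve the problem under Lack's hypotheses, without the finite limits,
for arbitrary monoidal $\infty$-categories, and for colimits as well as free
monoids. The free monoid on $V$ is
$$\colim_{(n_1,\dots,n_k)}\ (I+n_1V)\ot\dots\ot(I+n_kV),$$
where $nV$ is the coproduct of $n$ copies of $V$, and the colimit of a diagram
of monoids $M_j$ is
$$\colim_{(n_1,\dots,n_k)}\
\bigl(\colim_j M_j^{\ot n_1}\bigr)\ot\dots\ot
\bigl(\colim_j M_j^{\ot n_k}\bigr),$$
where the inner colimits are taken in the category of objects under $I$. The
outer colimits are indexed by necklaces, and no iteration is needed. Both
formulas are cases of a single adjunction, stated in Theorem~\ref{thm:main}.
We give examples in Section~\ref{sect:examples}. In Section~\ref{sect:alg},
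which is confined to ordinary categories, we prove Lack's conjecture and find
the exact condition for all free monoids to be algebraically free.

\subsection*{Notation}

We use the language of $\infty$-categories \cite{HTT,HA}, which includes
ordinary categories as a special case. A monoidal $\infty$-category $\C$ is
called \emph{admissible} if it has countable colimits, and all the functors
$A\ot-$ and $-\ot A$ preserve geometric realizations and colimits of countable
chains. In an ordinary category a geometric realization is a reflexive
coequalizer, so the categories considered by Lack are admissible.

We often write $AB$ for $A\ot B$ and $A^n$ for a tensor power, and write $g.f$
for a composite. Monoidal functors are strong unless called lax or colax, and
$\M(\K,\C)$ is the $\infty$-category of monoidal functors $\K\to\C$. The
category $\DD$ consists of the finite ordinals $n\ge0$ and order-preserving
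maps. It is monoidal under ordinal sum, and the $\infty$-category $\Mon\C$ of
monoids is equivalent to $\M(\DD,\C)$.

A \emph{pointed object} is a map $y:I\to Y$. Pointed objects form a monoidal
$\infty$-category $\Pt\C$, whose unit is initial and whose monoids are those of
$\C$ (see \cite[Section~2.2.2]{HA}). Sifted colimits in $\Pt\C$ are computed in
$\C$, and $\Pt\C$ is admissible if $\C$ is. The coproduct $Y+_IY'$ of pointed
objects is written $Y\vee Y'$, and that of $n$ copies of $Y$ is written
$Y^{\vee n}$.

A functor is \emph{cofinal} if restriction along it leaves colimits unchanged.
Right adjoints are cofinal. A category is \emph{sifted} if it is non-empty and
its diagonal is cofinal.

\section{The approach of Dubuc and Lack}

Let $H:\DDm\to\DD$ be the inclusion of the subcategory of injections. A pointed
object $Y$ gives a monoidal functor $n\mapsto Y^n$ on $\DDm$, and Dubuc's
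candidate for the free monoid is its colimit. Lack observed that this is the
value at $1$ of the left Kan extension along $H$, and that the construction
succeeds when the Kan extension is again monoidal.

The difficulty is that $\DDm$ is not sifted. Take symmetric sequences of sets,
with the composition product, and let $Y=I+V$. An element of $Y^n$ is a tree
with vertices labelled in $V$ and arranged on $n$ levels. Passing to the
colimit forgets the empty levels and nothing more. So if a tree has two
vertices on different branches, it is counted separately according as the first
lies above, level with, or below the second. Lack removes the surplus by means
of a reflexive pair $Y+Y^2\rightrightarrows Y^2$, tensored on both sides with
powers of $Y$. In an $\infty$-category one would also need the relations among
these relations, and so on indefinitely.

Instead, we keep the Kan extension and enlarge the indexing category. For any
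pointed objects $Y$ and $Y'$ there is a canonical map
$$c:Y\vee Y'\longrightarrow YY'$$
with components $Yy'$ and $yY'$. Together with the codiagonal, this gives a
span
$$Y\xleftarrow{\ \nabla\ }Y\vee Y\xrightarrow{\ c\ }Y^2 .$$
In the example, $Y\vee Y=I+V+V$ describes a level whose vertices come in two
colours. The map $\nabla$ forgets the colours, while $c$ uses them to split the
level in two, so the span identifies the three arrangements above. We shall see
that the higher relations are supplied in the same way by the objects
$Y^{\vee n}$. Formally, we factor $H$ through a sifted monoidal category, from
which Kan extension to $\DD$ does preserve monoidal functors.

\section{The construction}

By a \emph{necklace} we mean a finite ordinal divided into non-empty intervals,
called \emph{beads}. We write $(n_1,\dots,n_k)$ for the necklace whose beads
have these sizes. A morphism of necklaces is an order-preserving function under
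which elements of different beads remain in different beads. Thus beads may be
cut, but never joined.

This defines a countable category $\N$. It is monoidal under concatenation
$P+Q$, and the unit is the empty necklace, which is initial. Forgetting the
beads gives a monoidal functor
$$\eps:\N\longrightarrow\DD .$$
The necklaces $(1,\dots,1)$ span a copy of $\DDm$, on which $\eps$ restricts to
$H$. Under the duality between ordinals and intervals, $\N$ is the opposite of
the necklace category of \cite{DS}.

A \emph{colax monoid} in $\C$ is a colax monoidal functor $X:\DD\to\C$ whose
counit $X_0\to I$ is invertible. It thus has objects $X_n$, functorial in $n$,
and coherently coassociative maps
$$\delta_{m,n}:X_{m+n}\longrightarrow X_mX_n .$$
Such functors were studied by Leinster \cite{Leinster}, and in ordinary
categories they are the templicial objects with one vertex of \cite{LM}. A
monoid $M$ gives a colax monoid $M^\bullet$, with terms $M^n$ and invertible
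$\delta_{m,n}$. This embeds $\Mon\C$ as a full subcategory of the
$\infty$-category of colax monoids.

A colax monoid determines a monoidal functor $\N\to\C$, which we also call $X$,
with
$$X(n_1,\dots,n_k)=X_{n_1}\cdots X_{n_k}.$$
A morphism $(n)\to(m_1,\dots,m_l)$ acts as the composite
$$X_n\longrightarrow X_{m_1+\dots+m_l}\longrightarrow X_{m_1}\cdots X_{m_l}.$$
Every morphism with non-empty domain is a concatenation of morphisms of this
kind, and for the empty domain one uses $I\simeq X_0$. We check in
Section~\ref{sect:diagrams} that this description is coherent.

Colax monoids are much easier to produce than monoids. A pointed object $Y$
gives one with terms $Y^{\vee n}$: the maps of $\DD$ act by reindexing the
summands, and $\delta_{m,n}$ is the map
$c:Y^{\vee m}\vee Y^{\vee n}\to Y^{\vee m}Y^{\vee n}$. A diagram of monoids
$M_j$ gives one with terms $\colim_jM_j^n$, the colimit being taken in $\Pt\C$.
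Our main result says that the colimit over $\N$ turns any colax monoid into a
monoid, in the universal way.

\begin{theorem}\label{thm:main}
Let $\C$ be an admissible monoidal $\infty$-category.
\begin{enumerate}
\item The inclusion of monoids in colax monoids has a left adjoint $L$, and the
underlying object of $LX$ is
$$\colim_{(n_1,\dots,n_k)\in\N}X_{n_1}\cdots X_{n_k}.$$
\item The free monoid on a pointed object $Y$ is obtained by taking
$X_n=Y^{\vee n}$. In particular, the free monoid on an object $V$ is obtained
by taking $X_n=I+nV$.
\item Suppose that $\Pt\C$ has colimits of shape $J$, as it does if $J$ is
countable. Then so does $\Mon\C$, and the colimit of a diagram $(M_j)_{j\in J}$
is obtained by taking $X_n$ to be the colimit of the $M_j^n$ in $\Pt\C$.
\end{enumerate}
\end{theorem}

\section{The proof}

We need three lemmas, whose proofs are postponed to the end of the section. The
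first is essentially known, since it underlies the result of \cite{BS} recalled
above, but we give a direct argument. The second is a countable version of a
familiar fact \cite{ARV}, \cite[Section~5.5.8]{HTT}.

\begin{lemma}\label{lemma:sifted}
The category $\N$ is sifted.
\end{lemma}

\begin{lemma}\label{lemma:countable}
If $\C$ is admissible, then each functor $A\ot-\ot B$ preserves colimits
indexed by countable sifted ordinary categories.
\end{lemma}

For the third, let $\T$ be the twisted arrow category of $\DD$. Its objects are
the maps $a\to b$ in $\DD$, and a morphism from $a\to b$ to $a'\to b'$ is a
factorization $a\to a'\to b'\to b$. By recording the sizes of the fibres, we
may regard an object as a list $(n_1,\dots,n_k)$ with $n_i\ge0$. Taking the
non-empty fibres as beads gives a monoidal functor $\lambda:\T\to\N$. Each
object $a\to b$ has a morphism to the surjection from $a$ onto its image, given
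by the identity of $a$ and the inclusion of the image in $b$. We call these
morphisms \emph{deletions}, since they delete the zeros from a list.

\begin{lemma}\label{lemma:localization}
The functor $\lambda$ exhibits $\N$ as the $\infty$-categorical localization of
$\T$ at the deletions.
\end{lemma}

We also use the following two published results.

\begin{description}
\item[(F)] A functor between cartesian fibrations over the same base, which
preserves cartesian morphisms and is a localization on each fibre, is a
localization at the morphisms of the fibres which it inverts. The same holds
for cocartesian fibrations. This follows from
\cite[Proposition~2.1.4]{Hinich}.

\item[(K)] Let $e:\K\to\K'$ be a monoidal functor between small monoidal
$\infty$-categories, and let $X:\K\to\C$ be lax monoidal. Suppose that for each
$k'\in\K'$ the colimit of $X$ over the comma category $\K/k'$ exists and is
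preserved by all functors $A\ot-\ot B$. Then the pointwise left Kan extension
$e_!X$ has a lax monoidal structure for which the unit $X\to(e_!X)e$ is
monoidal. Moreover, the unit is universal among monoidal transformations
$X\to Ge$ with $G$ lax monoidal.
\end{description}

Statement (K) is operadic left Kan extension
\cite[Propositions~3.1.3.2 and~3.1.3.3]{HA}, with operadic colimits recognized
as in \cite[Propositions~3.1.1.15 and~3.1.1.16]{HA}. The indexing categories
used there consist of lists of objects of $\K$. Since $e$ is strong, they
contain the $\K/k'$ as reflective, and therefore cofinal, subcategories.

\subsection{Colax monoids as diagrams of necklaces}\label{sect:diagrams}

By definition, the $\infty$-category of colax monoidal functors $\DD\to\C$ is
opposite to that of lax monoidal functors $\DD^{\op}\to\C^{\op}$. The latter
are the same as monoidal functors out of the monoidal envelope of $\DD^{\op}$
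\cite[Proposition~2.2.4.9]{HA}. The opposite of this envelope is an ordinary
category, whose objects are lists of objects of $\DD$. A morphism from
$(n_1,\dots,n_k)$ to $(m_1,\dots,m_l)$ consists of a map $\varphi:l\to k$ in
$\DD$ and maps $n_i\to\sum_{\varphi(j)=i}m_j$. This category is $\T$. So colax
monoidal functors $\DD\to\C$ form the $\infty$-category $\M(\T,\C)$, with $X$
corresponding to the functor $(n_1,\dots,n_k)\mapsto X_{n_1}\cdots X_{n_k}$.

This functor sends a deletion to a tensor product of identities and copies of
the counit $X_0\to I$, and it sends the deletion $(0)\to()$ to the counit
itself. It therefore inverts all deletions if and only if $X$ is a colax
monoid.

Write $\T^\ot$ and $\N^\ot$ for the cocartesian fibrations, over the
associative operad $\Ass^\ot$, which encode the monoidal structures. On fibres,
$\T^\ot\to\N^\ot$ is given by the functors $\lambda^k:\T^k\to\N^k$. These are
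localizations, by Lemma~\ref{lemma:localization} and because localization
commutes with finite products. By (F), the functor $\T^\ot\to\N^\ot$ is a
localization. Every cocartesian morphism of $\N^\ot$ is the image of one in
$\T^\ot$, so restriction identifies $\M(\N,\C)$ with the full subcategory of
$\M(\T,\C)$ consisting of the functors which invert deletions.

We conclude that the $\infty$-category of colax monoids is $\M(\N,\C)$. Under
this identification the inclusion of $\Mon\C$ is the functor
$$\eps^*:\M(\DD,\C)\longrightarrow\M(\N,\C).$$

\subsection{Construction of $L$}\label{sect:L}

An object of the comma category $\N/n$ is a necklace with an order-preserving
map to $n$. Concatenation gives a functor
\begin{equation}\label{eq:concat}
\N/m\times\N/n\longrightarrow\N/(m+n).
\end{equation}
As in \cite{BS}, this has a left adjoint given by cutting. Indeed, given a
necklace $R$ over $m+n$, let $R_1$ and $R_2$ be the parts lying over $m$ and
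over $n$, with their induced beads. A map $R\to P+Q$ over $m+n$ sends $R_1$ to
$P$ and $R_2$ to $Q$. It automatically sends an element of $R_1$ and an element
of $R_2$ to different beads. So it is a morphism of necklaces precisely when
$R_1\to P$ and $R_2\to Q$ are.

Thus \eqref{eq:concat} is cofinal. Since $\N/1=\N$, and $\N/0$ is the terminal
category, we obtain cofinal functors $\N^n\to\N/n$ for all $n\ge0$. The
categories $\N^n$ are countable, and are sifted by Lemma~\ref{lemma:sifted}. By
Lemma~\ref{lemma:countable}, colimits indexed by $\N/n$ exist in $\C$ and are
preserved by tensoring.

Now let $X:\N\to\C$ be monoidal. We may apply (K), and obtain a lax monoidal
functor $E=\eps_!X:\DD\to\C$ with $E(n)=\colim_{\N/n}X$. We claim that $E$ is
strong.

Its unit constraint is the map $I\simeq X()\to E(0)$, which is invertible since
$\N/0$ is terminal. As tensoring preserves the colimits involved,
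$$E(m)\,E(n)\simeq\colim_{(P,Q)\in\N/m\times\N/n}X(P)\,X(Q)
\simeq\colim_{(P,Q)\in\N/m\times\N/n}X(P+Q).$$
The constraint $E(m)E(n)\to E(m+n)$ is natural in $m$ and $n$, and the unit
$X\to E\eps$ is monoidal. Hence, under these equivalences, the constraint is
the map of colimits induced by \eqref{eq:concat}. It is invertible by
cofinality, and the claim is proved.

So $E$ is a monoid $LX$, with underlying object $E(1)=\colim_\N X$. It has the
universal property in (K) with respect to all lax monoidal functors on $\DD$,
and in particular with respect to the strong ones. This proves part~1 of the
theorem.

\subsection{Colimits of monoids}

For the remaining parts we replace $\C$ by $\Pt\C$. This changes neither the
monoids nor the colimits over $\N$, and allows us to suppose that $I$ is
initial.

Limits of lax monoidal functors are computed pointwise, with no hypothesis on
the tensor product \cite[Corollary~3.2.2.5]{HA}. Dually, colax monoidal
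functors $\DD\to\C$ have colimits of shape $J$, computed pointwise. A colimit
of initial objects is initial, so such a colimit of colax monoids is again a
colax monoid. In particular, the colimit of the $M_j^\bullet$ has terms
$\colim_jM_j^n$. By part~1, monoids are reflective in colax monoids, so the
colimit of the $M_j$ is the reflection of this colax monoid. This proves
part~3.

\subsection{Free monoids}

We still suppose that $I$ is initial. Given an object $Y$, we shall construct
the colax monoid $Y^{\vee\bullet}$, and show that for every colax monoid $X$
evaluation at $1$ is an equivalence
\begin{equation}\label{eq:free}
\Map(Y^{\vee\bullet},X)\simeq\Map(Y,X_1).
\end{equation}
It then follows that
$\Map(LY^{\vee\bullet},M)\simeq\Map(Y^{\vee\bullet},M^\bullet)\simeq\Map(Y,M)$
for every monoid $M$, which is part~2.

It is convenient to work in $\D=\C^{\op}$, which has finite products and a
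terminal unit. Let $q:\D^\ot\to\Ass^\ot$ be the associated cocartesian
fibration, and put $\PP=(\DD^{\op})^\ot$. An object of $\PP$ is a finite family
$p=(n_i)_{i\in S}$ of ordinals. A morphism to $(m_j)_{j\in S'}$ consists of a
partial function $u$ from $S$ to $S'$, a linear order on each fibre of $u$, and
order-preserving maps $m_j\to\sum_{u(i)=j}n_i$. Lax monoidal functors
$\DD^{\op}\to\D$ form a full subcategory of the functors $\PP\to\D^\ot$ over
$\Ass^\ot$, namely those which preserve inert morphisms. We shall use relative
Kan extensions, whose existence and universal properties are given by
\cite[Propositions~4.3.2.15 and~4.3.2.17]{HTT} and their duals.

Let $\QQ\subseteq\PP$ be the full subcategory of families having one entry $1$
and all other entries $0$. The one-term family $(1)$ is initial in $\QQ$. A
functor on $\QQ$ is therefore a $q$-left Kan extension of its value at $(1)$
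precisely when it sends each morphism out of $(1)$ to a $q$-cocartesian
morphism. Let $G_0$ be the $q$-left Kan extension of $Y$. It sends an object of
$\QQ$ to the family with $Y$ in place of $1$ and $I$ in place of each $0$.

Next we form the $q$-right Kan extension $G$ of $G_0$ to $\PP$. Let
$p=(n_i)_{i\in S}$. For an element $s$ of one of the $n_i$, let $p_s\in\QQ$ be
the $S$-indexed family with $1$ in position $i$. The element $s$ defines a
morphism $p\to p_s$ over the identity of $S$. Any morphism from $p$ to an
object of $\QQ$ selects an element $s$, and factors uniquely through
$p\to p_s$. So the comma category $p/\QQ$ is a disjoint union, indexed by the
elements $s$, of categories with initial objects $p\to p_s$.

Limits in the fibres of a cocartesian fibration are relative limits. Hence $G$
exists, and $G(p)$ is the product of the $G_0(p_s)$ in the fibre $\D^S$. Since
$I$ is terminal, this is the family whose $i$th entry is the product in $\D$ of
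$n_i$ copies of $Y$. The effect of $G$ on a morphism is determined by composing
with the projections to the $G_0(p_s)$. For an inert morphism, which just
discards some entries, this gives the identity on each remaining entry. So $G$
is a lax monoidal functor. Its value at $0$ is terminal, so its unit constraint
is invertible. Read in $\C$, it is a colax monoid $Y^{\vee\bullet}$ with the
terms and structure maps described before the theorem.

Finally, let $X:\PP\to\D^\ot$ correspond to any colax monoid. As its unit
constraint is invertible, it sends the morphisms of $\QQ$ with domain $(1)$ to
$q$-cocartesian morphisms. Thus $X|_\QQ$ is a $q$-left Kan extension of $X_1$.
The universal properties of the two Kan extensions give
$$\Map(X,G)\simeq\Map(X|_\QQ,G_0)\simeq\Map_\D(X_1,Y),$$
and on returning to $\C$ this is \eqref{eq:free}. The proof of
Theorem~\ref{thm:main} is complete, apart from the lemmas.

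\subsection{Proof of lemmas}

\paragraph{Lemma~\ref{lemma:sifted}.}
We must show that for necklaces $P$ and $Q$ the category of cospans
$P\to R\leftarrow Q$ is weakly contractible. Replacing $R$ by the union of the
two images, with the induced beads, gives a coreflection onto the jointly
surjective cospans. So it is enough to consider these.

Let $S$ be the disjoint union of the underlying sets of $P$ and $Q$. A jointly
surjective cospan amounts to a pair of total preorders $r\subseteq b$ on $S$.
Here $r$ compares the positions of two elements in $R$, and $b$ compares the
positions of their beads. The conditions are that $r$ contain the orders of $P$
and of $Q$, and that $b$ strictly separate any two elements lying in different
beads of $P$, or in different beads of $Q$. There is a morphism
$(r,b)\to(r',b')$, necessarily unique, precisely when
$$r\subseteq r'\subseteq b'\subseteq b .$$
Call this poset $Z$. Let $B$ be the poset, under reverse inclusion, of those
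total preorders $b$ for which $(b,b)\in Z$. Projection to the second coordinate
gives a functor $Z\to B$. The comma category under $b$ consists of the pairs
$(r',b')$ with $b'\subseteq b$, and it is contracted by the natural zigzag
$$(r',b')\longleftarrow(r',b)\longrightarrow(b,b).$$
By Quillen's Theorem~A, it remains to show that $B$ is weakly contractible.

Let $U\subseteq\mathbb R^S$ consist of the points $x$ such that $x_s\le x_t$
whenever $s\le t$ in $P$ or in $Q$, with strict inequality if $s$ and $t$ lie
in different beads. This set is non-empty and convex. Sending $x$ to the
preorder which it induces on $S$ defines a surjection $U\to B$. Give $B$ the
topology whose minimal open sets are the sets $\{b':b'\subseteq b\}$. The
inverse image of such a set is
$$\{x\in U:\ x_s<x_t\text{ whenever }s\text{ is strictly below }t
\text{ for }b\},$$
which is open in $U$, non-empty, and convex.

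By McCord's theorems \cite{McCord}, a continuous map to a finite poset is a
weak homotopy equivalence if the inverse images of the minimal open sets are
contractible, and a finite poset so topologized is weakly equivalent to its
nerve. Hence the nerve of $B$ is weakly equivalent to $U$, and so is
contractible.

\paragraph{Lemma~\ref{lemma:countable}.}
Let $F:J\to\C$ be a diagram, with $J$ a countable sifted category. Let $J'$ be
the free completion of $J$ under finite coproducts, whose objects are finite
families of objects of $J$. Then $F$ extends to $J'$. The comma categories for
the inclusion $J\to J'$ are those for the diagonals $J\to J^n$, with $n\ge0$,
so the inclusion is cofinal. It therefore suffices to show that the functors
$A\ot-\ot B$ preserve colimits indexed by $J'$.

For $j\in J$, let $W_\bullet(j)$ be the nerve of the category of objects under
$j$. Thus $W_p(j)$ is the set of strings $j\to j_0\to\dots\to j_p$. Extend
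$W_\bullet$ to a simplicial presheaf on $J'$ by sending a family to the product
of the values at its members. Each value is a finite product of contractible
simplicial sets, so the geometric realization of $W_\bullet$ is the terminal
presheaf of spaces.

For a finite set $\Sigma$ of strings $j_0\to\dots\to j_p$, the family of their
first objects represents a subpresheaf of $W_p$. The union of these
subpresheaves is $W_p$. There are only countably many strings, so $W_p$ is the
colimit of a countable chain of representables.

The colimit of a diagram $G:J'\to\C$ is its colimit weighted by the terminal
presheaf. We have thus expressed it, naturally in $G$, as the geometric
realization of a simplicial object whose terms are colimits of countable chains
of values of $G$. Tensoring preserves both of these kinds of colimit.

\paragraph{Lemma~\ref{lemma:localization}.}
The functors $\T\to\DD$, sending $a\to b$ to $a$, and $\eps:\N\to\DD$ are
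cartesian fibrations. Cartesian lifts are given in the first case by
precomposition, and in the second by taking the non-empty inverse images of the
beads. So $\lambda$ preserves cartesian morphisms.

The fibre of $\T$ over $a$ is $(a/\DD)^{\op}$. The fibre of $\N$ is the poset
of divisions of $a$ into beads, with a morphism from each division to its
refinements. On these fibres $\lambda$ has a fully faithful right adjoint,
which sends a division to the surjection from $a$ onto its set of beads. The
components of the unit are the deletions. So on each fibre $\lambda$ is the
localization at the deletions, and the lemma follows from (F).

\section{Examples}\label{sect:examples}

For an ordinary category satisfying Lack's hypotheses, part~2 of the theorem
gives the same monoid as his construction, since the two have the same
universal property. The resemblance can be seen directly. Colimits over $\N$ in
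an ordinary category may be computed using only the necklaces in which one bead
has size at most $2$ and all others have size $1$ \cite{BS}. The free monoid is
then Dubuc's colimit, modulo relations coming from the objects
$Y^k(Y\vee Y)Y^l$.

Parts 2 and 3 can be combined, since $L$ preserves colimits. Suppose that we
attach a cell to a monoid $M$, along maps of pointed objects $Y\to Y'$ and
$Y\to M$. The resulting pushout of monoids is $LX$, where $X_n$ is the pushout
of
$$M^n\longleftarrow Y^{\vee n}\longrightarrow Y'^{\vee n}.$$
In particular, the monoid obtained by freely adjoining an object $V$ to $M$ is
$$\colim_{(n_1,\dots,n_k)\in\N}\ (M^{n_1}+n_1V)\cdots(M^{n_k}+n_kV).$$

Symmetric sequences in a presentably symmetric monoidal $\infty$-category are
admissible under the composition product, so these formulas describe colimits
of operads and cell attachments to them. The same holds for Vallette's
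connected composition product \cite{Vallette}, whose monoids are properads. It
also holds for composition of those endofunctors of sets, or of spaces, which
preserve sifted colimits; here the monoids are algebraic theories.

Next, let $\mathscr E$ have finite limits and countable colimits, and suppose
that pullback preserves geometric realizations and colimits of countable
chains. Spans from a fixed object of $\mathscr E$ to itself are then
admissible. We obtain free internal categories, as in \cite{Lack}, and colimits
of internal categories with a fixed object of objects. In this case part~1 is
the counterpart of the formula of \cite{BS}.

The theorem can also be iterated. If $\C$ is symmetric monoidal and admissible,
then $\Mon\C$ is symmetric monoidal. Its tensor products, geometric
realizations and colimits of chains are computed in $\C$
\cite[Proposition~3.2.3.1 and Example~3.2.4.4]{HA}, and it has countable
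colimits by part~3. So it is admissible in its turn, a conclusion which would
fail for distributivity over coproducts. By Dunn additivity
\cite[Theorem~5.1.2.2]{HA}, repeated application of the theorem gives formulas
for colimits of $E_n$-algebras, and for the $E_{n+1}$-algebra generated by an
$E_n$-algebra.

For instance, take $\C$ to be monoids in spaces, and let $Y$ be the natural
numbers. Then $Y^{\vee n}$ is the discrete free monoid $F_n$ on $n$ letters.
The free $E_2$-algebra on a point, which is the disjoint union of the
classifying spaces of the braid groups, is therefore the homotopy colimit of
the diagram of sets
$$(n_1,\dots,n_k)\longmapsto F_{n_1}\times\dots\times F_{n_k}.$$
The ordinary colimit of this diagram retains only the set of components.

\section{Algebraically free monoids}\label{sect:alg}

In this section $\C$ is an ordinary admissible monoidal category. An
\emph{action} of a pointed object $Y$ on an object $A$ is a map
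$\alpha:YA\to A$ with $\alpha.yA=1$. Actions form a set $\Act(Y,A)$, and a
pointed map $f$ with codomain $Y$ gives a restricted action
$f^*\alpha=\alpha.fA$. Actions of $Y$ and of $Y'$ on $A$ combine to give an
action
$$\alpha*\alpha'=\alpha.Y\alpha'$$
of $YY'$. This operation is associative and natural, and its unit is the unique
action of $I$. A module for a monoid $(M,\mu)$ is an action $\beta$ of $M$ with
$\mu^*\beta=\beta*\beta$.

Following Kelly \cite{Kelly}, the free monoid $k:Y\to Z$ is called
\emph{algebraically free} if $k^*$ is an isomorphism from the category of
$Z$-modules to the category of $Y$-actions. Lack gave a criterion for an
individual free monoid to have this property. The following result describes,
in the same spirit, the modules for every monoid given by
Theorem~\ref{thm:main}. For a colax monoid $X$, all the $X(P)$ are pointed,
because the empty necklace is initial. Write $t_n:X_n\to X_1$ for the map
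induced by $n\to1$.

\begin{proposition}\label{prop:modules}
Restriction along $X_1\to LX$ identifies the category of $LX$-modules with the
full subcategory of those $X_1$-actions $\alpha$ for which
\begin{equation}\label{eq:module}
t_2^*\alpha=\delta_{1,1}^*(\alpha*\alpha).
\end{equation}
\end{proposition}

To prove this, write $\iota_P:X(P)\to LX$ for the colimit cocone, and put
$\iota=\iota_{(1)}$. We have $\iota_{(n)}=\iota.t_n$, and
$\mu.(\iota_P\ot\iota_Q)=\iota_{P+Q}$ by Section~\ref{sect:L}. Given an action
$\alpha$ of $X_1$, put $\alpha_n=t_n^*\alpha$. For $P=(n_1,\dots,n_k)$, put
$\alpha_P=\alpha_{n_1}*\dots*\alpha_{n_k}$.

If $\beta$ is a module and $\alpha=\iota^*\beta$, these formulas give
$\iota_P^*\beta=\alpha_P$. The maps $\iota_PA$ form a colimit cocone, so
$\beta$ is determined by $\alpha$. Also \eqref{eq:module} holds, because
$\iota.t_2=\iota_{(2)}=\iota_{(1,1)}.\delta_{1,1}$.

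Conversely, suppose that $\alpha$ satisfies \eqref{eq:module}. The $\alpha_n$
are compatible with the maps induced by $\DD$, since $1$ is terminal. Let
$u:X_{m+n}\to X_2$ be induced by the sum of $m\to1$ and $n\to1$. By naturality,
$(t_m\ot t_n).\delta_{m,n}=\delta_{1,1}.u$, and so
$$\delta_{m,n}^*(\alpha_m*\alpha_n)=u^*\delta_{1,1}^*(\alpha*\alpha)
=u^*t_2^*\alpha=\alpha_{m+n}.$$
It follows that the $\alpha_P$ are compatible with all morphisms of $\N$, and
therefore induce an action $\beta$ of $LX$. Both $\mu^*\beta$ and $\beta*\beta$
restrict to $\alpha_P*\alpha_Q$ on $X(P)X(Q)$. The objects $X(P)X(Q)A$ have
colimit $(LX)(LX)A$, so $\beta$ is a module.

Finally, a morphism which commutes with two actions of $X_1$ commutes with the
associated actions of each $X(P)$, and hence with those of $LX$. This proves
the proposition.

Call a pointed object a \emph{centre} of $A$ if it represents the functor
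$\Act(-,A)$. In the cartesian monoidal category of groups this is the usual
centre; compare \cite[Section~5.3.1]{HA}. Following Kelly again, call a colimit
$M$ of monoids $M_j$ \emph{algebraic} if $M$-modules are the same as objects
with compatible $M_j$-module structures, and likewise for morphisms.

\begin{theorem}\label{thm:alg}
For an ordinary admissible monoidal category $\C$, the following are
equivalent:
\begin{enumerate}
\item[(a)] the free monoid on every pointed object is algebraically free;
\item[(b)] for all pointed objects $Y$ and $Y'$, every action of $Y\vee Y'$ is
determined by its restrictions to $Y$ and $Y'$.
\end{enumerate}
When they hold, all countable colimits of monoids are algebraic. If $\C$ is
locally presentable and each $-\ot A$ preserves filtered colimits, then they
are also equivalent to:
\begin{enumerate}
\item[(c)] every object of $\C$ has a centre.
\end{enumerate}
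\end{theorem}

Suppose that (a) holds. Let $i$ and $i'$ be the injections into $Y\vee Y'$, and
let $k:Y\vee Y'\to Z$ exhibit the free monoid. The maps $k$ and
$\mu.(ki\ot ki').c$ agree on both summands, and so are equal. Any action
$\alpha$ of $Y\vee Y'$ has the form $k^*\beta$ for a $Z$-module $\beta$, and so
$$\alpha=c^*(ki\ot ki')^*(\beta*\beta)=c^*(i^*\alpha*i'^*\alpha).$$
This gives (b).

Suppose that (b) holds, and apply Proposition~\ref{prop:modules} to
$X=Y^{\vee\bullet}$. The two sides of \eqref{eq:module} are actions of
$Y\vee Y$, and both restrict to $\alpha$ on each summand. So \eqref{eq:module}
holds for every $\alpha$, and this gives (a).

We continue to assume (b). Restriction
$$\Act(Y\vee Y',A)\longrightarrow\Act(Y,A)\times\Act(Y',A)$$
is then a bijection, with inverse $(\alpha,\alpha')\mapsto c^*(\alpha*\alpha')$.
The functor $\Act(-,A)$ also sends $I$ to a point. It sends reflexive
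coequalizers and colimits of countable chains to limits, since $-\ot A$
preserves them. Hence it sends all countable colimits in $\Pt\C$ to limits. For
a morphism $g:A\to B$, the same argument applies to the functor which assigns
to $Y$ the pairs of actions on $A$ and $B$ with which $g$ commutes, since such
pairs are closed under $*$.

Now take $X_n=\colim_jM_j^n$, for a countable diagram of monoids. An action of
$X_1$ is a compatible family of actions $\alpha_j$ of the $M_j$, and similarly
for morphisms. Equation \eqref{eq:module} may be tested on each $M_j^2$, where
it says that $\alpha_j$ is a module. By Proposition~\ref{prop:modules}, the
colimit is algebraic.

Under the additional hypotheses, (b) implies that $\Act(-,A)$ sends filtered
colimits, and hence all small colimits, to limits. As $\Pt\C$ is locally
presentable, this functor is representable, which is (c). Conversely, a
representable functor sends coproducts to products, so (c) implies (b). This
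proves the theorem.

It remains to see that these conditions can fail.

\begin{proposition}[Lack's conjecture]
There is a monoidal category satisfying the hypotheses of \cite{Lack} in which
some free monoid is not algebraically free.
\end{proposition}

Take the category of semigroups, with the cartesian product. It is a variety,
so satisfies the hypotheses. Let $Y=\{1,x\}$, where $1$ is an identity element
and $xx=x$, and point $Y$ by $1$. Being commutative, $Y$ is a monoid in
semigroups under its own multiplication.

This monoid is free on the pointed object $Y$. Indeed, let $M$ be a monoid in
semigroups, with monoid multiplication $\circ$ and unit $e$, and let $f:Y\to M$
be a pointed homomorphism of semigroups. Put $v=f(x)$. Then $ve=ev=vv=v$, and
the interchange law gives
$$v\circ v=(ve)\circ(ev)=(v\circ e)(e\circ v)=vv=v.$$
So $f$ is a morphism of monoids.

Now let $A=\{0,a,b\}$ be the semigroup in which every product is $0$. Let $1$
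act as the identity, and let $x$ fix $0$ and interchange $a$ and $b$. The
resulting map $Y\times A\to A$ is a homomorphism, since it sends every product
to $0$. It is therefore an action of the pointed object $Y$. It is not a
module, because $x$ does not act idempotently. This proves the proposition.

The same failure occurs for operads. Give symmetric sequences of vector spaces
the reverse of the composition product, so that modules are right modules for
operads. Let $V$ and $V'$ be one-dimensional and concentrated in arity~$1$, and
put $W=I+V+V'$. Let $A$ be the regular representation of $\Sigma_2$,
concentrated in arity~$2$. An action of $W$ on $A$ is a linear map
$W(1)\ot W(1)\to A(2)$ with a prescribed value on $I(1)\ot I(1)$. Its
restrictions to $I+V$ and $I+V'$ do not determine its value on
$V(1)\ot V'(1)$. By the first step in the proof of Theorem~\ref{thm:alg}, the
free operad on two unary operations is not algebraically free for right
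modules.

\end{document}
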